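\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\LL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The exact scope of Schur's test for mixed-norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holighaus and Voigtlaender proved that four iterated norms of a kernel control the associated integral operator on all mixed-norm Lebesgue spaces $\LL^{p,q}$. Their criterion is necessary for non-negative kernels, but not for complex-valued ones. We give a version that is necessary and sufficient for complex-valued kernels. We also show that a kernel acts boundedly on all $\LL^{p,q}$ if and only if, on each individual function, it can be replaced by a kernel that passes the original test with a uniform constant.

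We then determine all solid Banach function spaces on $(0,\infty)^2$ with the Fatou property for which the test is valid. They are characterized by one explicit operation on distribution functions, and they coincide with the spaces to which arbitrary linear operators can be interpolated from $\LL^1$, $\LL^\infty$, $\LL^{1,\infty}$ and $\LL^{\infty,1}$. A rearrangement-invariant inner norm can be combined with every such outer norm exactly when it is equivalent to an Orlicz norm. For an inner Lorentz norm $\LL(p,r)$ and an outer Lorentz norm $\LL(q,s)$, the test is valid exactly when $\frac1p+\frac1q-\frac1r$ lies in $(0,1)$, or lies in $\{0,1\}$ and $s=q$.

Finally, the test extends to any number of variables, but from three variables on, no criterion based on iterated Lebesgue norms of the kernel is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Schur's test bounds an integral operator by quantities that can be read off from its kernel. For $\sigma$-finite measure spaces $(X,\mu)$, $(Y,\nu)$ and a measurable kernel $K:X\times Y\to\mathbb C$, we write $K^T(y,x):=K(x,y)$ and
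\[
  \Phi_Kf(x):=\int_YK(x,y)f(y)\,d\nu(y).
\]
Two questions determine the scope of such a test: which bounded operators does it detect, and on which function spaces does it guarantee boundedness?

\subsection{Schur's test in one and in two variables}

The classical test uses the constants
\[
  C_1(K):=\esssup_{x\in X}\int_Y|K(x,y)|\,d\nu(y),\qquad C_2(K):=C_1(K^T).
\]
Here both questions have complete answers. The two constants are finite exactly when $\Phi_K$ is bounded on every $\LL^p$, also for complex-valued $K$; see \cite[Proposition~D.1]{HV}. The spaces on $(0,\infty)$ with the Fatou property to which the test applies are, up to equivalent norms, the rearrangement-invariant ones. This is essentially the Calder\'on--Mityagin theorem \cite{Cal,Mit}.

Now let $X=X_1\times X_2$ and $Y=Y_1\times Y_2$ carry products $\mu=\mu_1\otimes\mu_2$ and $\nu=\nu_1\otimes\nu_2$ of $\sigma$-finite measures. The norm of the mixed Lebesgue space $\LL^{p,q}$ of \cite{BP} is the $\LL^p$-norm in the first variable, followed by the $\LL^q$-norm in the second. Put
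\[
  C_3(K):=\esssup_{x_2\in X_2}\int_{Y_2}\esssup_{y_1\in Y_1}\int_{X_1}|K(x,y)|\,d\mu_1(x_1)\,d\nu_2(y_2),
  \qquad C_4(K):=C_3(K^T),
\]
and $S(K):=\max_{1\le i\le4}C_i(K)$.

\begin{thm*}[{Holighaus and Voigtlaender \cite[Theorems~2.1 and~2.2]{HV}}]
For all $p,q\in[1,\infty]$ we have $\|\Phi_K\|_{\LL^{p,q}\to\LL^{p,q}}\le S(K)$. If $K\ge0$, the supremum of these operator norms equals $S(K)$.
\end{thm*}

This leaves both questions partly open. The second assertion fails for complex-valued kernels \cite[Example~D.2]{HV}. For spaces other than $\LL^{p,q}$, a necessary condition follows from \cite[Theorem~2.9]{HV}: a non-trivial solid space on which the test is valid lies between the intersection and the sum of $\LL^1$, $\LL^\infty$, $\LL^{1,\infty}$ and $\LL^{\infty,1}$.

\subsection{Our contribution}

We answer both questions for the test in two variables.
\begin{itemize}
\item We characterize the complex-valued kernels that act boundedly on all $\LL^{p,q}$. We also show that the condition $S(K)<\infty$ becomes necessary once the kernel is allowed to depend on the function to which it is applied (Theorem~\ref{thm:complex}).
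\item We describe all pairs of solid spaces with the Fatou property between which the test is valid. Between the same pairs, \emph{every} linear operator that is bounded on the four extreme spaces is bounded. This is a Calder\'on--Mityagin theorem for mixed norms (Theorem~\ref{thm:spaces}).
\item We make the description explicit for Orlicz and Lorentz norms, including all endpoint cases (Theorem~\ref{thm:ri}). In contrast to one variable, rearrangement invariance is not enough.
\item We extend the test to $n$ variables, and show that no sharp test by iterated norms exists for $n\ge3$ (Theorem~\ref{thm:n}).
\end{itemize}
We have not optimized the numerical constants, and we do not describe the admissible spaces for $n\ge3$.

\subsection{Related work}

Sufficient conditions with auxiliary functions, for a fixed pair of exponents, are given in \cite{SOS,HWZ}; see also \cite[Section~1.3]{HV}. The closest extension beyond Lebesgue norms known to us is due to Raj and Sivananthan \cite[Lemma~3.8]{RS}. They treat mixed Orlicz spaces by applying the one-variable test twice. The condition $S(K)<\infty$ does not permit such an iteration. If it did, all mixed rearrangement-invariant spaces would be admissible, contrary to Theorem~\ref{thm:ri}.

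Particular interpolation methods for mixed norms have been studied extensively. See Cwikel \cite{Cw} and Mandel \cite{Man} for the real method, and Maligranda \cite{Mal} for the Calder\'on--Lozanovski\u{\i} construction. Such methods yield some of the positive assertions of Theorem~\ref{thm:ri}; our concern is the exact class of spaces.

Three known ideas enter our proofs. Stability of a norm under mixing of distributions, and its relation to Orlicz spaces on $[0,1]$, go back to Montgomery-Smith and Semenov \cite{MS}. Lemma~\ref{lem:orlicz} is a version of their characterization for the half-line. The random assignment in Section~\ref{sec:spaces} is a form of randomized rounding \cite{RT}. The example in Section~\ref{sec:n} expresses the value of a two-prover game as an operator norm, as in \cite{Duk}, and uses a game related to those in \cite{BaSh}.

\subsection{Structure of the paper}

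Section~\ref{sec:results} contains the statements. In Section~\ref{sec:complex} we reduce an arbitrary operator to a non-negative array that satisfies four Schur conditions, and treat complex-valued kernels. Section~\ref{sec:spaces} uses this array to describe the admissible spaces. Sections~\ref{sec:ri} and~\ref{sec:n} deal with rearrangement-invariant norms and with more variables. The appendix proves the characterization of Orlicz spaces that we need.

\section{Sharp forms of Schur's test for mixed-norm spaces}\label{sec:results}

A \emph{box} is a product of two sets of finite measure. Let $\DD(Y)$ be the space of bounded measurable functions on $Y$ that vanish outside some box, and put $\langle g,h\rangle:=\int gh$. For a linear map $T$ from $\DD(Y)$ to the measurable functions on $X$, operator norms are computed on $\DD(Y)$, and
\[
  N(T):=\max_{p,q\in\{1,\infty\}}\|T\|_{\LL^{p,q}(\nu)\to\LL^{p,q}(\mu)}.
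\]

\subsection{Complex-valued kernels}

Suppose that $C_1(K)$ and $C_2(K)$ are finite. For $V\subset X_1$ of finite measure, the integral
\[
  H_V(x_2,y):=\int_VK\big((x_1,x_2),y\big)\,d\mu_1(x_1)
\]
exists almost everywhere. We define
\[
  D_3(K):=\sup_V\,\esssup_{x_2\in X_2}\int_{Y_2}\esssup_{y_1\in Y_1}|H_V(x_2,y)|\,d\nu_2(y_2),
  \qquad D_4(K):=D_3(K^T).
\]
For $K\ge0$ these are $C_3(K)$ and $C_4(K)$.

\begin{theorem}\label{thm:complex}
Let $K:X\times Y\to\mathbb C$ be measurable, and suppose that $\Phi_Kf$ converges absolutely almost everywhere for each $f\in\DD(Y)$. The following are equivalent.
\begin{enumerate}
\item $\|\Phi_K\|_{\LL^{p,q}\to\LL^{p,q}}<\infty$ for all $p,q\in[1,\infty]$.
\item The constants $C_1(K)$, $C_2(K)$, $D_3(K)$, $D_4(K)$ are finite.
\item There is $C<\infty$ such that for each $f\in\DD(Y)$ some kernel $K_f$ satisfies
\[
  S(K_f)\le C\qquad\text{and}\qquad\Phi_{K_f}f=\Phi_Kf .
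\]
\end{enumerate}
If $D$ is the largest of the constants in \textup{(2)}, then $D\le N(\Phi_K)\le4D$. In \textup{(3)} one can take $C=64\,N(\Phi_K)$.
\end{theorem}

We prove this in Section~\ref{sec:complex}. The equivalence with (2) is a duality argument; the substantial part is (3).

\subsection{The spaces compatible with the test}

We work on $Q:=(0,\infty)^2$ with Lebesgue measure. A \emph{simple function} is a non-negative measurable function on $(0,\infty)$ with finitely many values and with support of finite measure. All index sets in the next definition are finite.

\begin{definition}\label{def:merger}
A simple function $v$ is a \emph{mixture} of the simple functions $u_j$ if there are $\lambda_j\ge0$ with $\sum_j\lambda_j\le1$ and
\[
  |\{v=c\}|=\sum_j\lambda_j\,|\{u_j=c\}|\qquad\text{for all }c>0.
\]
A measurable $f:Q\to[0,\infty)$ has \emph{type} $(\delta;(u_j)_{j\in J})$ if there are disjoint sets $W_j\subset(0,\infty)$ of measure $\delta>0$ such that $f(\cdot,y_2)$ is equimeasurable with $u_j$ for $y_2\in W_j$, and vanishes for all other $y_2$.

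We call $g$ a \emph{merger} of $f$ if $f$ has type $(\delta;(u_j)_{j\in J})$ and $g$ has type $(\delta;(v_i)_{i\in I})$, where $v_i$ is a mixture of $(u_j)_{j\in J_i}$ and the sets $J_i\subset J$ are pairwise disjoint.
\end{definition}

Thus a merger divides the sections of $f$ into groups, compresses the members of each group, and places them side by side in a single section.

A \emph{Fatou space} is a solid Banach function space that contains an almost everywhere positive function and in which $0\le f_n\uparrow f$ implies $\|f_n\|\uparrow\|f\|$. Functions outside the space have norm $\infty$. We write $\bA'$ for the associate space, and recall that $\bA''=\bA$ isometrically \cite[\S71]{Zaa}. Let $M(\bA,\bB)\in[0,\infty]$ be the least constant such that
\[
  \|g\|_{\bB}\le M(\bA,\bB)\,\|f\|_{\bA}\qquad\text{whenever $g$ is a merger of $f\in\bA$.}
\]

\begin{theorem}\label{thm:spaces}
For Fatou spaces $\bA,\bB$ on $Q$, the following are equivalent.
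\begin{enumerate}
\item Every kernel $K\ge0$ with $S(K)<\infty$ satisfies $\Phi_K|f|\in\bB$ for all $f\in\bA$.
\item $M(\bA,\bB)$ and $M(\bB',\bA')$ are finite.
\item There is $C<\infty$ such that $\|Tf\|_{\bB}\le C\,N(T)\,\|f\|_{\bA}$ for all linear maps $T$ with $N(T)<\infty$ and all $f\in\DD(Q)\cap\bA$.
\end{enumerate}
The least constant in \textup{(3)} satisfies
\[
  \max\{M(\bA,\bB),M(\bB',\bA')\}\le C\le192\,\big(M(\bA,\bB)+M(\bB',\bA')\big).
\]
\end{theorem}

We prove this in Section~\ref{sec:spaces}. A space $\bA$ is called \emph{compatible} if these conditions hold with $\bB=\bA$.

\subsection{Orlicz and Lorentz norms}

Let $\bE,\bF$ be rearrangement-invariant (r.i.) Banach function spaces on $(0,\infty)$ in the sense of \cite{BeSh}, which includes the Fatou property. Their norms are defined on any $\sigma$-finite measure space by means of the decreasing rearrangement. On any product of two such spaces we put
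\[
  \|f\|_{\bF(\bE)}:=\big\|\,y_2\mapsto\|f(\cdot,y_2)\|_{\bE}\,\big\|_{\bF}.
\]
We say that $\bE$ has property $(M_q)$ if there is a constant $C$ such that
\[
  \|v\|_{\bE}\le C\,\big\|(\|u_j\|_{\bE})_j\big\|_{\ell^q}\qquad\text{whenever $v$ is a mixture of the $u_j$.}
\]
Young functions may take the value $\infty$, so that $\LL^1$ and $\LL^\infty$ count as Orlicz spaces. Lorentz spaces are denoted by $\LL(p,r)$.

\begin{theorem}\label{thm:ri}
If $\bF(\bE)$ is compatible on $Q$, then $\|T\|_{\bF(\bE)\to\bF(\bE)}\le C_{\bE,\bF}\,N(T)$ for all products $X,Y$ of $\sigma$-finite spaces and all linear maps $T$. Moreover:
\begin{enumerate}
\item For $q\in[1,\infty]$, the space $\LL^q(\bE)$ is compatible if and only if $\bE$ has $(M_q)$ and $\bE'$ has $(M_{q'})$.
\item $\bF(\bE)$ is compatible for every $\bF$ if and only if $\LL^1(\bE)$ and $\LL^\infty(\bE)$ are compatible, if and only if $\bE$ is an Orlicz space up to an equivalent norm.
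\item Let $\bE=\LL(p,r)$ with $1<p<\infty$ and $1\le r\le\infty$. Let $\bF=\LL(q,s)$, where either $1<q<\infty$ and $1\le s\le\infty$, or $q=s\in\{1,\infty\}$. Put $\Delta:=\frac1p+\frac1q-\frac1r$. Then $\bF(\bE)$ is compatible if and only if
\[
  0<\Delta<1,\qquad\text{or}\qquad\Delta\in\{0,1\}\ \text{ and }\ s=q.
\]
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:ri}.

\begin{rem*}
On a compatible space, monotone convergence applied to $|K|$ gives $\|\Phi_Kf\|\le C\,S(K)\|f\|$ for \emph{all} $f$ in the space, with absolute convergence almost everywhere. Thus the hypothesis of \cite[Theorem~2.1]{HV} already gives boundedness on all mixed Orlicz spaces, without any $\Delta_2$-condition. It does not give boundedness on the reflexive space $\LL^4(\LL(4,\frac43))$.
\end{rem*}

\subsection{More than two variables}

Let $X$ and $Y$ be products of $n$ $\sigma$-finite spaces. For $P\in[1,\infty]^n$, the norm of $\LL^P$ is taken in the first variable first. For $e\in\{1,\infty\}^n$ we define $C_e(K)$ as follows. Group neighbouring variables with the same exponent $e_i$ into one variable. Starting from $|K|$, eliminate the pairs $(x_i,y_i)$ in increasing order, by $\esssup_{y_i}\int d\mu_i(x_i)$ if $e_i=1$ and by $\esssup_{x_i}\int d\nu_i(y_i)$ if $e_i=\infty$. For $n=2$ this gives $C_1(K),\dots,C_4(K)$.

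More generally, an \emph{iterated norm} of a kernel is obtained by taking Lebesgue norms, with arbitrary exponents, in its $2n$ variables in an arbitrary order.

\begin{theorem}\label{thm:n}\leavevmode
\begin{enumerate}
\item For all $n$ and $P\in[1,\infty]^n$ we have $\|\Phi_K\|_{\LL^P\to\LL^P}\le\max_eC_e(K)$.
\item For each $n\ge3$ there are non-negative kernels $K,K'$ on countable product spaces, all of whose iterated norms coincide, such that $\Phi_K$ is bounded on every $\LL^P$ and $\Phi_{K'}$ is unbounded on some $\LL^P$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:n}.

\section{Proving Schur's test for complex-valued kernels}\label{sec:complex}

\subsection{From an operator to a non-negative array}

If $N(T)\le1$, then
\begin{equation}\label{eq:bilinear}
  |\langle Tf,h\rangle|\le\|f\|_{\LL^{p,q}}\|h\|_{\LL^{p',q'}}
  \qquad\text{for }f\in\DD(Y),\ h\in\DD(X),\ p,q\in\{1,\infty\}.
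\end{equation}
This family of inequalities is symmetric in $f$ and $h$.

We call $f\in\DD(Y)$ \emph{cellular} if there are finitely many disjoint sets $W_j\subset Y_2$ of measure $|W_j|\in(0,\infty)$ with the following properties. First, $f$ vanishes outside $Y_1\times\bigcup_jW_j$. Second, only finitely many of the \emph{cells}
\[
  B_{jk}:=\{y\in Y_1\times W_j:\ 2^k\le|f(y)|<2^{k+1}\},\qquad k\in\mathbb Z,
\]
are non-empty. Third, for each non-empty cell there is $\beta_{jk}>0$ such that its section at every $y_2\in W_j$ has $\nu_1$-measure in $[\beta_{jk},2\beta_{jk}]$. For a cellular $h\in\DD(X)$ we denote the corresponding data by $V_i$, $A_{il}$ and $\alpha_{il}$. Sums and maxima always range over non-empty cells.

\begin{lemma}\label{lem:cellular}
For $f\in\DD(Y)$ and $h\in\DD(X)$ there are cellular $f_n,h_n$ with $|f_n|\le|f|$ and $|h_n|\le|h|$, such that $\langle Tf_n,h_n\rangle\to\langle Tf,h\rangle$ whenever $N(T)<\infty$.
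\end{lemma}

\begin{proof}
Consider the finitely many non-empty sets $\{2^k\le|f|<2^{k+1}\}$ with $k\ge-n$. Delete from each of them the sections of measure less than $2^{-n}$, and let $f_n$ be the restriction of $f$ to what remains. The measures of the remaining sections lie in finitely many dyadic intervals. Partitioning $Y_2$ accordingly, and discarding null sets, shows that $f_n$ is cellular. If $f$ vanishes outside the box $R_1\times R_2$, then
\[
  \|f-f_n\|_{\LL^1}\le2^{-n}\nu_2(R_2)\big(\nu_1(R_1)+4\|f\|_{\LL^\infty}\big).
\]
Treat $h$ in the same way, and use the bounds for $T$ on $\LL^1$ and $\LL^\infty$.
\end{proof}

The next lemma replaces a maximum by a sum. It is the step that disposes of cancellation.

\begin{lemma}\label{lem:thin}
For every finitely supported sequence $t_k\ge0$, $k\in\mathbb Z$, there are $0\le t_k'\le t_k$ with
\[
  \sum_kt_k'\le\max_kt_k\qquad\text{and}\qquad\sum_k2^kt_k\le2\sum_k2^kt_k'.
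\]
\end{lemma}

\begin{proof}
We may assume $m:=\max_kt_k>0$. Let $k_0$ be the largest index with $\sum_{k\ge k_0}t_k\ge m$, and let $\sigma:=\sum_{k>k_0}t_k<m$. Put $t_k':=t_k$ for $k>k_0$, $t_{k_0}':=m-\sigma$, and $t_k':=0$ for $k<k_0$. Then $\sum_kt_k'=m$ and
\[
  \sum_k2^k(t_k-t_k')\le2^{k_0}\sigma+2^{k_0}m=2^{k_0+1}\sigma+2^{k_0}(m-\sigma)\le\sum_k2^kt_k'.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:array}
Let $N(T)\le1$, and let $f,h$ be cellular. There are numbers $s_{il,jk}\ge0$ such that
\begin{gather}
  \sum_{j,k}s_{il,jk}\le\mu(A_{il}),\qquad\sum_{i,l}s_{il,jk}\le\nu(B_{jk}),\label{eq:s12}\\
  \sum_j\max_k\frac{\sum_ls_{il,jk}}{\beta_{jk}}\le2|V_i|,\qquad
  \sum_i\max_l\frac{\sum_ks_{il,jk}}{\alpha_{il}}\le2|W_j|,\label{eq:s34}\\
  |\langle Tf,h\rangle|\le16\sum_{i,l,j,k}2^{k+l}s_{il,jk}.\label{eq:sdom}
\end{gather}
If $T=\Phi_K$, then in addition $s_{il,jk}\le\iint_{A_{il}\times B_{jk}}|K|$.
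\end{proposition}

\begin{proof}
The functions $f_{jk}:=2^{-k-1}f\one_{B_{jk}}$ and $h_{il}:=2^{-l-1}h\one_{A_{il}}$ are bounded by $1$. Put $t_{il,jk}:=|\langle Tf_{jk},h_{il}\rangle|$, so that $|\langle Tf,h\rangle|\le4\sum2^{k+l}t_{il,jk}$.

\medskip\noindent
\textbf{Step 1} \emph{(bounds for $t$):}
Apply \eqref{eq:bilinear} with $p=q=\infty$ to $\sum_{j,k}\theta_{jk}f_{jk}$ and $h_{il}$, with suitable unimodular $\theta_{jk}$. This gives the first inequality in \eqref{eq:s12} for $t$, and the second is symmetric.

Next fix $i$, and choose indices $l(j),k(j)$ for each $j$. With independent random signs $\varepsilon_l$ and unimodular constants $\theta_j$, put
\[
  F:=\sum_j\frac{\theta_j\,\varepsilon_{l(j)}}{2\beta_{jk(j)}}\,f_{jk(j)},\qquad H:=\sum_l\varepsilon_lh_{il}.
\]
Then $\|F\|_{\LL^{1,\infty}}\le1$ and $\|H\|_{\LL^{\infty,1}}\le|V_i|$. For suitable $\theta_j$, the expectation of $\langle TF,H\rangle$ is $\sum_jt_{il(j),jk(j)}/(2\beta_{jk(j)})$. Hence \eqref{eq:bilinear} and symmetry give
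\begin{equation}\label{eq:t34}
  \sum_j\max_{k,l}\frac{t_{il,jk}}{\beta_{jk}}\le2|V_i|,\qquad
  \sum_i\max_{k,l}\frac{t_{il,jk}}{\alpha_{il}}\le2|W_j|.
\end{equation}

\medskip\noindent
\textbf{Step 2} \emph{(thinning):}
For each fixed $(i,j,k)$, apply Lemma~\ref{lem:thin} to $t$ in the index $l$, and call the result $t'$. For each fixed $(i,l,j)$, apply it to $t'$ in the index $k$, and call the result $s$. Then $s\le t'\le t$, and
\[
  \sum_ls_{il,jk}\le\max_lt_{il,jk},\qquad\sum_ks_{il,jk}\le\max_kt_{il,jk},\qquad
  \sum2^{k+l}t_{il,jk}\le4\sum2^{k+l}s_{il,jk}.
\]
Together with Step 1, this proves all assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

Condition (3) implies (1) by the theorem of Holighaus and Voigtlaender, and (1) implies that $N:=N(\Phi_K)$ is finite. The following three steps therefore complete the proof. We use the classical fact that $C_1(K)$ and $C_2(K)$ are the norms of $\Phi_K$ on $\LL^\infty$ and $\LL^1$, also for complex-valued $K$; the lower bounds are \cite[Proposition~D.1]{HV}. Finiteness of these constants justifies each use of Fubini's theorem below. In particular, $N(\Phi_{K^T})=N$.

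\medskip\noindent
\textbf{Step 1} \emph{($D\le N$):}
Let $N<\infty$, and let $V\subset X_1$ have finite measure. Pairing $\Phi_Kf$ with $\one_{V\times W}$ and using duality in $f$ gives
\[
  \Big\|\int_WH_V(x_2,\cdot)\,d\mu_2(x_2)\Big\|_{\LL^{\infty,1}}\le N\mu_2(W)\qquad\text{if }\mu_2(W)<\infty.
\]
Fix $W_0\subset X_2$ of finite measure and a box $R\subset Y$. Since $H_V\in\LL^1(W_0\times R)$, its averages in $x_2$ over a suitable sequence of finite partitions of $W_0$ converge to it in $\LL^1(W_0\times R)$ and almost everywhere. These averages have $\LL^{\infty,1}$-norm at most $N$ in $y$. By the Fatou property, $\|\one_RH_V(x_2,\cdot)\|_{\LL^{\infty,1}}\le N$ for almost every $x_2\in W_0$. Exhausting $X_2$ and $Y$ gives $D_3(K)\le N$. Transposition gives $D_4(K)\le N$.

\medskip\noindent
\textbf{Step 2} \emph{($N\le4D$):}
Let $D<\infty$. By H\"older's inequality,
\[
  |\langle\Phi_Kf,\one_{V\times W}\rangle|\le D_3(K)\,\|f\|_{\LL^{1,\infty}}\,\mu_2(W).
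\]
A finitely-valued function on $X_1$ that is bounded by $1$ and has support of finite measure can be written as $\sum_mc_m\one_{V_m}$, with $\mu_1(V_m)<\infty$ and $\sum_m|c_m|\le4$. Consequently
\[
  |\langle\Phi_Kf,h\rangle|\le4D_3(K)\,\|f\|_{\LL^{1,\infty}}\|h\|_{\LL^{\infty,1}}
\]
whenever $h$ is a step function for a finite product partition of a box. Every $h\in\DD(X)$ is an $\LL^1$-limit of its averages over such partitions, and averaging does not increase the $\LL^{\infty,1}$-norm. As $\Phi_Kf$ is bounded, the inequality extends to all $h\in\DD(X)$. This bounds $\Phi_K$ on $\LL^{1,\infty}$, and transposition bounds it on $\LL^{\infty,1}$.

\medskip\noindent
\textbf{Step 3} \emph{(construction of $K_f$):}
We may assume $N=1$. Let $f$ vanish outside the box $R$. Then $K$ is integrable on $X\times R$. Let $\mathcal L$ be the set of kernels $L\ge0$ that vanish outside $X\times R$ and satisfy
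\[
  S(L)\le4\qquad\text{and}\qquad\iint(L-c)_+\le\iint_{X\times R}(|K|-c)_+\quad\text{for all }c\ge0.
\]
This set is convex, uniformly integrable, and closed under convergence almost everywhere. We claim that
\begin{equation}\label{eq:weakdom}
  |\langle\Phi_Kf,h\rangle|\le16\sup_{L\in\mathcal L}\langle\Phi_L|f|,|h|\rangle\qquad\text{for all }h\in\DD(X).
\end{equation}
By Lemma~\ref{lem:cellular}, it suffices to prove this for cellular $f,h$. With $s$ from Proposition~\ref{prop:array}, let
\[
  L:=\sum_{i,l,j,k}\frac{s_{il,jk}}{\mu(A_{il})\,\nu(B_{jk})}\,\one_{A_{il}\times B_{jk}}.
\]
By \eqref{eq:s12} we have $C_1(L),C_2(L)\le1$. For $x_2\in V_i$ and $y\in B_{jk}$,
\[
  \int_{X_1}L(x,y)\,d\mu_1(x_1)\le\frac{2}{|V_i|\,|W_j|}\cdot\frac{\sum_ls_{il,jk}}{\beta_{jk}}.
\]
So \eqref{eq:s34} gives $C_3(L)\le4$, and symmetrically $C_4(L)\le4$. On $A_{il}\times B_{jk}$ the kernel $L$ is at most the average of $|K|$, so $L\in\mathcal L$ by Jensen's inequality. Now \eqref{eq:sdom} proves \eqref{eq:weakdom}.

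Let $X^{(n)}$ be boxes increasing to $X$. Consider the convex set of real $g\in\LL^1(X^{(n)})$ such that $g\le16\,\Phi_L|f|$ for some $L\in\mathcal L$. Its closure contains $|\Phi_Kf|$. Indeed, a separating functional $h\in\LL^\infty(X^{(n)})$ would be non-negative, and $h\,\overline{\sgn\Phi_Kf}$ would violate \eqref{eq:weakdom}. Hence there are $L_n\in\mathcal L$ with
\[
  \int_{X^{(n)}}\big(|\Phi_Kf|-16\,\Phi_{L_n}|f|\big)_+\,d\mu\le\frac1n.
\]
By the theorems of Dunford--Pettis and Mazur and a diagonal argument, suitable convex combinations of $L_n,L_{n+1},\dots$ converge as $n\to\infty$, almost everywhere and in each $\LL^1(X^{(m)}\times R)$. The limit $L$ belongs to $\mathcal L$ and satisfies $|\Phi_Kf|\le16\,\Phi_L|f|$. With $0/0:=0$, the kernel
\[
  K_f(x,y):=\frac{\Phi_Kf(x)}{\Phi_L|f|(x)}\,L(x,y)\,\overline{\sgn f(y)}
\]
satisfies $\Phi_{K_f}f=\Phi_Kf$ and $S(K_f)\le64$. \qed

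\section{Spaces compatible with Schur's test}\label{sec:spaces}

\subsection{Domination by mergers}

In one variable, Birkhoff's theorem writes a doubly stochastic matrix as an average of permutations. The following proposition is our substitute for two variables.

We will cut sets $G\subset Q$ into pieces whose sections have prescribed measure. This can be done measurably: if $G^{x_2}$ denotes the section at $x_2$, then $\{x\in G:|G^{x_2}\cap(0,x_1)|\le\beta\}$ is measurable and has sections of measure $\min\{\beta,|G^{x_2}|\}$.

Let $f\in\DD(Y)$ and $h\in\DD(X)$ be cellular and non-zero, with $X,Y$ arbitrary. Let $\delta$ be the least of the numbers $|V_i|$ and $|W_j|$, and put $m_i:=\lfloor|V_i|/\delta\rfloor$ and $n_j:=\lfloor|W_j|/\delta\rfloor$. Let $u_j$ be a simple function that equals $2^k$ on a set of measure $\beta_{jk}$, for each cell $B_{jk}$, and vanishes elsewhere. A \emph{model} of $f$ is any function $\widetilde f$ on $Q$ whose type consists of $\delta$ and of $n_j$ copies of each $u_j$. Models of $h$ are defined in the same way from $m_i$ and $\alpha_{il}$.

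\begin{proposition}\label{prop:merge}
Let $N(T)\le1$, and let $\widetilde f,\widetilde h$ be models of $f,h$. There are a merger $g$ of $\widetilde f$ and a merger $g'$ of $\widetilde h$ such that
\[
  |\langle Tf,h\rangle|\le192\,\big(\langle g,\widetilde h\rangle+\langle\widetilde f,g'\rangle\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1} \emph{(normalization):}
Take $s$ from Proposition~\ref{prop:array}. Replace each index $i$ by $m_i$ copies and each $j$ by $n_j$ copies, and give every pair of copies the entries $r_{il,jk}:=s_{il,jk}/(4\delta m_in_j)$. From now on $i$ and $j$ range over the copies. Put
\[
  a_{ij}:=\max_k\frac{\sum_lr_{il,jk}}{\beta_{jk}},\qquad b_{ij}:=\max_l\frac{\sum_kr_{il,jk}}{\alpha_{il}}.
\]
We have $|V_i|\le2\delta m_i$ and $\mu(A_{il})\le4\delta m_i\alpha_{il}$, and likewise on $Y$. Therefore \eqref{eq:s12}--\eqref{eq:sdom} give
\begin{gather}
  \sum_{j,k}r_{il,jk}\le\alpha_{il},\qquad\sum_{i,l}r_{il,jk}\le\beta_{jk},\qquad
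  \sum_ja_{ij}\le1,\qquad\sum_ib_{ij}\le1,\label{eq:r}\\
  |\langle Tf,h\rangle|\le64\,\delta\sum_{i,l,j,k}2^{k+l}r_{il,jk}.\notag
\end{gather}
Let $\Omega:=\{(i,j):0<a_{ij}\le b_{ij}\}$. We will find a merger $g$ of $\widetilde f$ with
\begin{equation}\label{eq:goal}
  \langle g,\widetilde h\rangle\ge\frac\delta3\sum_{(i,j)\in\Omega}\ \sum_{k,l}2^{k+l}r_{il,jk}.
\end{equation}
Since \eqref{eq:r} is symmetric, the same argument gives $g'$ for the pairs with $0<b_{ij}\le a_{ij}$. For all remaining pairs the entries of $r$ vanish. So \eqref{eq:goal} suffices.

\medskip\noindent
\textbf{Step 2} \emph{(random groups):}
Independently for each $j$, place $j$ in at most one of the sets $J_i$. Choose $J_i$ with probability $b_{ij}$ if $(i,j)\in\Omega$, and with probability $0$ otherwise. This is possible because $\sum_ib_{ij}\le1$. Define
\[
  Z_i:=\max\Big\{1,\ \sum_{j\in J_i}\frac{a_{ij}}{b_{ij}}\Big\},\qquad
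  Z_{il}:=\max\Big\{Z_i,\ \sum_{j\in J_i}\frac{\sum_kr_{il,jk}}{b_{ij}\alpha_{il}}\Big\}.
\]
In both sums over $J_i$, every term is at most $1$. By \eqref{eq:r}, both sums have expectation at most $1$. Thus, for fixed $(i,j)\in\Omega$, the variable $Z_{il}$ is at most $1$ plus the two sums with the index $j$ omitted. These are independent of the event $j\in J_i$. Hence $\mathbb E[Z_{il}\mid j\in J_i]\le3$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  \mathbb E\big[\one_{j\in J_i}/Z_{il}\big]\ge b_{ij}/3.
\end{equation}

\medskip\noindent
\textbf{Step 3} \emph{(the merger):}
For each outcome, let $v_i$ be a mixture of $(u_j)_{j\in J_i}$ with weights $\lambda_j:=a_{ij}/(b_{ij}Z_i)$. These weights have sum at most $1$. The numbers
\[
  \rho_{ilk}:=\frac1{Z_{il}}\sum_{j\in J_i}\frac{r_{il,jk}}{b_{ij}}
\]
satisfy
\[
  \sum_k\rho_{ilk}\le\alpha_{il}\qquad\text{and}\qquad
  \sum_l\rho_{ilk}\le\sum_{j\in J_i}\lambda_j\beta_{jk}=|\{v_i=2^k\}|.
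\]
Consider a section of $\widetilde h$ with index $i$. By the first inequality, we can let $g$ equal $2^k$ on disjoint subsets of measure $\rho_{ilk}$ of the set where this section equals $2^l$. By the second, we can then define $g$ on the zero set of the section, which has infinite measure, so that the section of $g$ becomes equimeasurable with $v_i$. Put $g=0$ elsewhere. Then $g$ is a merger of $\widetilde f$, and
\[
  \langle g,\widetilde h\rangle=\delta\sum_{i,l,k}2^{k+l}\rho_{ilk}.
\]
By \eqref{eq:jensen}, the expectation of this quantity is at least the right-hand side of \eqref{eq:goal}. So some outcome satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spaces}}\leavevmode

\smallskip\noindent
\textbf{(2) implies (3):}
Let $N(T)\le1$, and let $f\in\bA$ and $h\in\bB'$ be cellular. By cutting down the cells, we can choose models with $\widetilde f\le|f|$ and $\widetilde h\le|h|$. Proposition~\ref{prop:merge} gives
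\[
  |\langle Tf,h\rangle|\le192\,\big(M(\bA,\bB)+M(\bB',\bA')\big)\,\|f\|_{\bA}\|h\|_{\bB'}.
\]
By Lemma~\ref{lem:cellular}, this extends to all $f\in\DD(Q)\cap\bA$ and $h\in\DD(Q)\cap\bB'$. Take the supremum over $h$ and use $\bB''=\bB$.

\medskip\noindent
\textbf{(3) implies (1):}
We have $N(\Phi_K)\le S(K)$. So monotone convergence gives
\begin{equation}\label{eq:uniform}
  \|\Phi_Kf\|_{\bB}\le C\,S(K)\,\|f\|_{\bA}\qquad\text{for }K\ge0\text{ with }S(K)<\infty\text{ and }0\le f\in\bA.
\end{equation}

\medskip\noindent
\textbf{(1) implies (2):}
First, \eqref{eq:uniform} holds for some $C$. Otherwise there would be $K_n,f_n\ge0$ with $S(K_n)\le2^{-n}$, $\|f_n\|_{\bA}\le2^{-n}$ and $\|\Phi_{K_n}f_n\|_{\bB}\ge n$, and then $\sum K_n$ and $\sum f_n$ would contradict (1).

Let $g$ be a merger of $f$, with the notation of Definition~\ref{def:merger}, and let $V_i$ be the set of measure $\delta$ that belongs to $v_i$. Define
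\[
  K(x,y):=\frac{\lambda_j}{\delta\,|\{v_i=c\}|}
\]
if $x_2\in V_i$, $y_2\in W_j$, $j\in J_i$ and $g(x)=f(y)=c>0$ with $|\{v_i=c\}|>0$. Put $K:=0$ otherwise. For such $x_2,y_2$ we have $\int K\,dx_1\le\lambda_j/\delta$ and $\int K\,dy_1\le1/\delta$. Since each $j$ lies in at most one $J_i$ and $\sum_{j\in J_i}\lambda_j\le1$, the constants $C_2(K)$, $C_3(K)$, $C_4(K)$ are at most $1$. By the definition of a mixture, $\int K(x,y)\,dy=1$ for almost every $x$ with $g(x)>0$. Hence $S(K)\le1$ and $\Phi_Kf=g$. This proves $M(\bA,\bB)\le C$.

Finally, $S(K^T)=S(K)$. By Tonelli's theorem, \eqref{eq:uniform} therefore also holds with $(\bB',\bA')$ in place of $(\bA,\bB)$. Thus $M(\bB',\bA')\le C$. This argument also proves the lower bound for the constant in (3). \qed

\section{Proofs for rearrangement-invariant norms}\label{sec:ri}

We need the familiar duality for mixed norms. We include the argument because the measure spaces may have atoms.

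\begin{lemma}\label{lem:dual}
On every product $X$ of two $\sigma$-finite spaces,
\[
  \|g\|_{\bF(\bE)}=\sup\big\{\langle|g|,h\rangle:\ 0\le h\in\DD(X),\ \|h\|_{\bF'(\bE')}\le1\big\}.
\]
\end{lemma}

\begin{proof}
The inequality ``$\ge$'' follows from the inequalities of Hardy--Littlewood and H\"older. For the converse, the Fatou property lets us assume that $0\le g\in\DD(X)$ has finitely many values, and that the non-zero measures of the sections of its level sets are bounded below. Given $\varepsilon>0$, split the second factor of a supporting box into finitely many sets $V_i$, such that over $V_i$ the sections of $\{g=c\}$, $c>0$, have measure in $[\alpha_{ic},(1+\varepsilon)\alpha_{ic}]$. Let $u_i$ be a simple function with $|\{u_i=c\}|=\alpha_{ic}$.

Averaging over finitely many disjoint sets is a contraction on every r.i.\ space \cite[Chapter~2]{BeSh}. So there are $\phi_i\ge0$ with $\phi_i(0)=0$, $\|\phi_i\circ u_i\|_{\bE'}\le1$ and $\langle u_i,\phi_i\circ u_i\rangle=\|u_i\|_{\bE}$. Likewise, the $\bF$-norm of $\sum_i\|u_i\|_{\bE}\one_{V_i}$ is attained by pairing with some $\sum_ib_i\one_{V_i}\ge0$ in the unit ball of $\bF'$. Let $h:=b_i\,\phi_i\circ g$ over $V_i$. Dilation by $1+\varepsilon$ has norm at most $1+\varepsilon$ on r.i.\ spaces. Hence $\|h\|_{\bF'(\bE')}\le1+\varepsilon$ and $\|g\|_{\bF(\bE)}\le(1+\varepsilon)\langle g,h\rangle$.
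\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Call a space $\bA$ \emph{stable} if $M(\bA,\bA)<\infty$. By Theorem~\ref{thm:spaces} and Lemma~\ref{lem:dual}, the space $\bF(\bE)$ is compatible exactly when $\bF(\bE)$ and $\bF'(\bE')$ are stable.

For arbitrary $X$ and $Y$, models satisfy $\|\widetilde f\|_{\bF(\bE)}\le\|f\|_{\bF(\bE)}$ and $\|\widetilde h\|_{\bF'(\bE')}\le\|h\|_{\bF'(\bE')}$. The first assertion thus follows from Proposition~\ref{prop:merge} and Lemmas~\ref{lem:cellular} and~\ref{lem:dual}.

\medskip\noindent
\textbf{Ad (1):}
A function of type $(\delta;(u_j))$ has norm $\delta^{1/q}\|(\|u_j\|_{\bE})_j\|_{\ell^q}$ in $\LL^q(\bE)$. Applying $(M_q)$ to each group $J_i$ gives stability. Conversely, stability for mergers with a single group is $(M_q)$.

\medskip\noindent
\textbf{Ad (2):}
If $v$ is a mixture of the $u_j$ and $\varphi$ is a Young function, then $\int\varphi(v)=\sum_j\lambda_j\int\varphi(u_j)$. So Orlicz spaces have $(M_\infty)$, and so do their associate spaces, which are again Orlicz spaces. If $\bE$ has $(M_\infty)$, then in a merger every non-zero $v_i$ satisfies $\|v_i\|_{\bE}\le C\|u_{j(i)}\|_{\bE}$ for some $j(i)\in J_i$. The indices $j(i)$ are distinct, so $\bF(\bE)$ is stable for every $\bF$. Hence $\bF(\bE)$ is compatible whenever $\bE$ is an Orlicz space.

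Conversely, suppose that $\LL^1(\bE)$ and $\LL^\infty(\bE)$ are compatible. By (1), both $\bE$ and $\bE'$ have $(M_\infty)$. So $\bE$ is an Orlicz space by Lemma~\ref{lem:orlicz}.

\medskip\noindent
\textbf{Ad (3):}
The associate spaces are $\LL(p',r')$ and $\LL(q',s')$, and passing to them replaces $\Delta$ by $1-\Delta$. It therefore suffices to show that
\begin{equation}\label{eq:lorentz}
  \bF(\bE)\text{ is stable}\quad\Longleftrightarrow\quad\Delta>0,\ \text{ or }\ \Delta=0\text{ and }s=q.
\end{equation}
Let $d_u(t):=|\{u>t\}|$. On $\bE$ we use the equivalent quasi-norm
\[
  [u]:=\Big(r\int_0^\infty t^{r-1}d_u(t)^{r/p}\,dt\Big)^{1/r},
\]
or $[u]:=\sup_tt\,d_u(t)^{1/p}$ if $r=\infty$. A mixture satisfies $d_v=\sum_j\lambda_jd_{u_j}$.

If $r\ge p$, Minkowski's inequality gives $[v]^p\le\sum_j\lambda_j[u_j]^p$. So $\bE$ has $(M_\infty)$, and both sides of \eqref{eq:lorentz} are true.

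Now let $r<p$, and put $1/\gamma:=1/r-1/p$. With $a_j:=[u_j]$, subadditivity of $t\mapsto t^{r/p}$ and H\"older's inequality give
\[
  [v]^r\le\sum_j\lambda_j^{r/p}a_j^r\le\|a\|_{\ell^\gamma}^r.
\]
This is sharp for every finite sequence $a_1,a_2,\ldots>0$. Take $\lambda_j:=a_j^\gamma/\|a\|_{\ell^\gamma}^\gamma$ and $u_j:=c_j\one_{(0,R^{jp})}$, where $c_j:=a_jR^{-j}$ and $R$ is so large that $c_{j+1}\le c_j/2$. Then $[u_j]=a_j$, and $d_v\ge\lambda_jR^{jp}$ on the disjoint intervals $(c_j/2,c_j)$. Hence
\[
  [v]^r\ge\frac12\sum_j\lambda_j^{r/p}a_j^r=\frac12\|a\|_{\ell^\gamma}^r.
\]

Substitute $b_j:=a_j^\gamma$, $\theta:=q/\gamma$ and $\eta:=s/\gamma$. We have shown that $\bF(\bE)$ is stable exactly when the maps
\[
  b\longmapsto\Big(\sum_{j\in J_i}b_j\Big)_i,\qquad J_i\text{ finite and pairwise disjoint},
\]
are uniformly bounded on the Lorentz sequence space $\ell(\theta,\eta)$. Note that $\Delta=1/q-1/\gamma$.

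These maps are contractions on $\ell^\vartheta$ for $0<\vartheta\le1$. This settles the case $\theta=\eta=1$. By real interpolation \cite[Theorem~5.3.1]{BL}, it also gives boundedness for $\theta<1$ and every $\eta$. In the remaining cases uniform boundedness fails, as one sees by letting $m\to\infty$ in the following examples.
\begin{itemize}
\item If $\theta>1$, add up $m$ ones. The norm changes from about $m^{1/\theta}$ to about $m$.
\item If $\theta=1<\eta$, add up $(1/j)_{j\le m}$. The norm changes from about $(\log m)^{1/\eta}$ to about $\log m$.
\item If $\theta=1>\eta$, add up ones in groups of sizes $m!/i$, $1\le i\le m$. The norm changes from about $m!\log m$ to about $m!(\log m)^{1/\eta}$.
\end{itemize}
This proves \eqref{eq:lorentz}.
\end{proof}

\section{Proofs for more than two variables}\label{sec:n}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
\textbf{Ad (1):}
We may assume $K\ge0$. The bound $\|\Phi_K\|_{\LL^e\to\LL^e}\le C_e(K)$ follows by induction on the number of groups: apply Minkowski's integral inequality and the induction hypothesis in the inner variables, and then the one-variable test in the outermost group. It remains to show that
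\begin{equation}\label{eq:corners}
  \|\Phi_K\|_{\LL^P\to\LL^P}\le\max_e\|\Phi_K\|_{\LL^e\to\LL^e}\qquad\text{for }K\ge0.
\end{equation}

The numbers $\theta_e:=\prod_{e_i=1}p_i^{-1}\prod_{e_i=\infty}(1-p_i^{-1})$ have sum $1$. We consider only those $e$ with $\theta_e>0$. Let $f\ge0$ with $\|f\|_{\LL^P}\le1$. Put $f_0:=f$ and $f_i:=\|f_{i-1}\|_{\LL^{p_i}(\nu_i)}$, and with $0/0:=0$ let
\[
  f^e:=\prod_{i:\,e_i=1}(f_{i-1}/f_i)^{p_i}.
\]
The $i$-th factor depends only on $y_i,\dots,y_n$ and has integral at most $1$ in $y_i$. So $\|f^e\|_{\LL^e}\le1$. Since $\sum_{e:\,e_i=1}\theta_e=1/p_i$, we also have $f\le\prod_e(f^e)^{\theta_e}$ almost everywhere. In the same way, any $h\ge0$ in the unit ball of $\LL^{P'}$ is dominated by $\prod_e(h^e)^{\theta_e}$ with $\|h^e\|_{\LL^{e'}}\le1$. H\"older's inequality gives $\langle\Phi_Kf,h\rangle\le\prod_e\langle\Phi_Kf^e,h^e\rangle^{\theta_e}$, and \eqref{eq:corners} follows.

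\medskip\noindent
\textbf{Ad (2):}
By adding one-point factors, we may assume $n=3$. Let $m>3$ be a prime with $m\equiv2\pmod3$, so that $z\mapsto z^3$ permutes the field $\mathbb F_m$. Take
\[
  X=\{0\}\times\mathbb F_m\times\mathbb F_m,\qquad Y=\mathbb F_m\times\mathbb F_m\times\{0\},
\]
at first with counting measures. For $d\in\{1,3\}$, let $G_d(x,y):=1$ if $x_2+y_1=(x_3+y_2)^d$, and $G_d(x,y):=0$ otherwise. As a function of any one of $x_2,x_3,y_1,y_2$, each $G_d$ is the indicator function of exactly one point.

By duality and by passing to extreme points, the norm of $\Phi_{G_d}$ on $\LL^{1,\infty,1}$ is
\[
  \omega_d:=\max_{a,b:\,\mathbb F_m\to\mathbb F_m}\#\{(\xi,\eta)\in\mathbb F_m^2:\ a(\xi)+b(\eta)=(\xi+\eta)^d\}.
\]
Clearly $\omega_1=m^2$. We bound $\omega_3$ by the counting argument of \cite{KST}. Fix $a,b$, and let $k_\eta$ be the number of $\xi$ that solve the equation for a given $\eta$. If $\xi\ne\xi'$ both solve it, then
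\[
  (\xi+\eta)^3-(\xi'+\eta)^3=a(\xi)-a(\xi').
\]
This is a quadratic equation in $\eta$ with leading coefficient $3(\xi-\xi')\neq0$. So $\sum_\eta k_\eta^2\le m^2+2m^2$, and the Cauchy--Schwarz inequality gives $\omega_3\le\sqrt3\,m^{3/2}$.

Now give the points of $X_1,X_2,X_3$ the masses $\tau,\tau^{-1},\tau$, where $\tau\ge1$. This multiplies operator norms on $\LL^P$ by $\tau^{1/p_1-1/p_2+1/p_3}$. The factor is $\tau^2$ for $P=(1,\infty,1)$, and at most $\tau$ for the other seven $P\in\{1,\infty\}^3$. Put
\[
  K_m:=\tau^{-2}m^{-7/4}G_3,\qquad K_m':=\tau^{-2}m^{-7/4}G_1.
\]
If $\tau=\tau(m)$ is large enough, \eqref{eq:corners} shows that $\Phi_{K_m}$ has norm at most $2m^{-1/4}$ on every $\LL^P$. The norm of $\Phi_{K_m'}$ on $\LL^{1,\infty,1}$ is $m^{1/4}$.

Choose infinitely many such primes with $\sum m^{-1/4}<\infty$, and form disjoint unions in each of the six variables. Let $K$ equal $K_m$ when all six variables lie in the $m$-th block, and let $K$ vanish otherwise. Define $K'$ in the same way. Then $\Phi_K$ is bounded on every $\LL^P$, while $\Phi_{K'}$ is unbounded on $\LL^{1,\infty,1}$.

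Finally, compute any iterated norm of $K$ and $K'$, and stop once the first of the variables $x_2,x_3,y_1,y_2$ has been eliminated. The result vanishes unless all remaining variables lie in one block. There, by the one-point property of $G_d$, it is a constant that does not depend on $d$. So the two computations agree from this stage on.
\end{proof}

\appendix

\section{A characterization of Orlicz spaces}

The following is a half-line version of a result of Montgomery-Smith and Semenov \cite{MS}.

\begin{lemma}\label{lem:orlicz}
If $\bE$ and $\bE'$ both have $(M_\infty)$, then $\bE$ is an Orlicz space up to an equivalent norm.
\end{lemma}

\begin{proof}
Let $\mathcal U$ and $\mathcal V$ be the sets of simple functions in the unit balls of $\bE$ and $\bE'$. By assumption there is $C\ge1$ such that $\langle u,v\rangle\le C$ whenever $u$ is a mixture of elements of $\mathcal U$ and $v$ is a mixture of elements of $\mathcal V$.

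Consider the pairs of functions $\varphi,\psi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=\psi(0)=0$ and $\varphi(s)+\psi(t)\ge st$ for all $s,t$. They form a compact set for pointwise convergence. We claim that one such pair satisfies
\begin{equation}\label{eq:young}
  \int\varphi(u)+\int\psi(v)\le C\qquad\text{for all }u\in\mathcal U,\ v\in\mathcal V.
\end{equation}

By compactness, it suffices to treat finitely many pairs $(u_m,v_m)$. Let $Z$ be the finite set of their non-zero values. We put $\varphi=\psi=\infty$ outside $Z\cup\{0\}$, and may restrict the values on $Z$ to $[0,(\max Z)^2]$. By the finite-dimensional minimax theorem, it suffices to satisfy each single convex combination of the finitely many inequalities. Such a combination is the inequality in \eqref{eq:young} for a pair of mixtures $u,v$. By linear programming duality, the minimum of its left-hand side equals
\[
  \max\Big\{\sum_{s,t\in Z}st\,\pi_{st}:\ \pi_{st}\ge0,\ \sum_t\pi_{st}\le|\{u=s\}|,\ \sum_s\pi_{st}\le|\{v=t\}|\Big\}.
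\]
Each of these sums is the pairing of two functions equimeasurable with $u$ and $v$, so it is at most $C$. This proves the claim.

Put $\varphi_0(s):=\sup_{t\ge0}(st-\psi(t))\le\varphi(s)$. By \eqref{eq:young}, each of $\varphi$ and $\psi$ is finite at some positive point, so $\varphi_0$ is a Young function. From \eqref{eq:young} and convexity, the Luxemburg norm satisfies $\|u\|_{\varphi_0}\le C\|u\|_{\bE}$ for simple $u$. Conversely, if $\|u\|_{\varphi_0}\le1$, then
\[
  \langle u,v\rangle\le\int\varphi_0(u)+\int\psi(v)\le1+C\qquad\text{for all }v\in\mathcal V,
\]
so $\|u\|_{\bE}\le1+C$. The Fatou property extends both estimates to all measurable functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaSh} M.~Bavarian and P.~W. Shor. Information causality, Szemer\'edi--Trotter and algebraic variants of CHSH. arXiv:1311.5186.

\bibitem{BP} A.~Benedek and R.~Panzone. The spaces $L^P$, with mixed norm. \emph{Duke Math. J.}, 28:301--324, 1961.

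\bibitem{BeSh} C.~Bennett and R.~Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{Cal} A.~P. Calder\'on. Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz. \emph{Studia Math.}, 26:273--299, 1966.

\bibitem{Cw} M.~Cwikel. On $(L^{p_0}(A_0),L^{p_1}(A_1))_{\theta,q}$. \emph{Proc. Amer. Math. Soc.}, 44:286--292, 1974.

\bibitem{Duk} D.~D. Dukaric. The Hilbertian tensor norm and entangled two-prover games. arXiv:1008.1948.

\bibitem{HV} N.~Holighaus and F.~Voigtlaender. Schur-type Banach modules of integral kernels acting on mixed-norm Lebesgue spaces. \emph{J. Funct. Anal.}, 281:109197, 2021. Numbering as in arXiv:2006.01083.

\bibitem{HWZ} L.~Huang, X.~Wang, and Z.~Zeng. $L^{\vec p}$--$L^{\vec q}$ boundedness of multiparameter Forelli--Rudin type operators on the product of unit balls of $\mathbb C^n$. arXiv:2304.04942.

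\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{Mal} L.~Maligranda. Calder\'on--Lozanovski\u{\i} construction for mixed norm spaces. \emph{Acta Math. Hungar.}, 103:279--302, 2004.

\bibitem{Man} R.~Mandel. Real interpolation for mixed Lorentz spaces and Minkowski's inequality. arXiv:2303.00607.

\bibitem{Mit} B.~S. Mityagin. An interpolation theorem for modular spaces. \emph{Mat. Sb.}, 66:473--482, 1965.

\bibitem{MS} S.~Montgomery-Smith and E.~Semenov. Random rearrangements and operators. In \emph{Voronezh Winter Mathematical Schools}, Amer. Math. Soc. Transl. Ser.~2, vol.~184, pages 157--183, 1998.

\bibitem{RT} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica}, 7:365--374, 1987.

\bibitem{RS} S.~Raj and S.~Sivananthan. Relevant sampling of non-decaying signals in Orlicz and mixed-norm Orlicz spaces defined on a locally compact group. arXiv:2609.13732.

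\bibitem{SOS} S.~Samarah, S.~Obeidat, and R.~Salman. A Schur test for weighted mixed-norm spaces. \emph{Anal. Math.}, 31:277--289, 2005.

\bibitem{Zaa} A.~C. Zaanen. \emph{Integration}. North-Holland, 1967.

\end{thebibliography}

\end{document}
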